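\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pathq}{\mathit{path}}
\newcommand{\closer}{\mathit{closer}}
\newcommand{\lca}{\mathit{lca}}

\title{Reconstructing Phylogenetic Trees in Parallel\\ with Three Random Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afshar, Goodrich, Matias, and Osegueda proved that an $n$-node rooted tree of
bounded degree can be reconstructed from $O(n\log n)$ \emph{path queries}
issued in $O(\log n)$ rounds, with high probability. We give a short,
self-contained proof of this theorem. Our algorithm picks three random nodes,
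cuts the tree at any node that is an ancestor of the first two but not of the
third, and recurses. Because subtrees are intervals in postorder, with constant
probability such a node exists and every such node gives a balanced cut.
Nothing has to be sorted, searched, or estimated, and the only tail bound
needed is Markov's inequality. The same argument proves the companion theorem
of Afshar {\it et al.} on \emph{relative-distance queries}.
\end{abstract}

\section{Introduction}

A phylogenetic tree records which objects in a collection descend from which.
When the objects are digital, such as versions of an image or of a computer
virus, every node of the tree may be available for inspection, and we can ask
a \emph{path query}: is $u$ an ancestor of $v$? When the objects are species,
usually only the leaves are available, and we ask a \emph{relative-distance
query} instead: which two of these three leaves are most closely related?

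In both settings the task is to recover the hidden tree from the answers.
Queries are submitted in rounds, and the queries of a round may depend only on
the answers from earlier rounds. An algorithm is measured by its \emph{query
complexity}, $Q(n)$, which counts queries, and its \emph{round complexity},
$R(n)$, which counts rounds. The main theorem of Afshar, Goodrich, Matias, and
Osegueda~\cite{AGMO} is that, for trees of bounded degree, path queries allow
$Q(n)\in O(n\log n)$ and $R(n)\in O(\log n)$ simultaneously, with high
probability. In this paper, we are interested in how simply this can be proved.

\subsection{Related Work}

For relative-distance queries, Pearl and Tarsi~\cite{PT} and Kannan
{\it et al.}~\cite{KLW} give sequential algorithms with $O(n\log n)$ queries.
Emamjomeh-Zadeh and Kempe~\cite{EK} give an analogue of quicksort, which uses
two random pivots to divide the leaves into three groups and spends further
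queries to merge the three resulting trees. Afshar {\it et al.}~\cite{AGMO}
use this division with a parallel merging step and obtain $O(\log n)$ rounds.

For path queries, Wang and Honorio~\cite{WH} recursively cut the tree at a
balanced separator, using $O(dn\log^2 n)$ expected queries for trees of degree
$d$. Jagadish and Sen~\cite{JS} had earlier studied the corresponding problem
for undirected trees. Afshar {\it et al.}~\cite{AGMO} find a separator with
linearly many queries in constantly many rounds, in expectation, by searching
the ancestors of a random node. Their search sorts a sample of these
ancestors, estimates subtree sizes from further samples, and narrows the range
in two phases. It is analyzed with Chernoff bounds, and it is accompanied by
subroutines for finding the root and the parent of a node. They also show that
their bounds are optimal for algorithms asking $O(n)$ queries per round.
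Afshar and Goodrich~\cite{AG} extend this method to other directed acyclic
graphs.

Roychoudhury and Yadav~\cite{RY22} give a sequential algorithm with
$O(dn\log n)$ expected queries. It, too, sorts a sample of the ancestors of a
random node and searches it in two phases using estimated subtree sizes. They
later obtain the optimal sequential bound, $O(dn\log_d n)$~\cite{RY23}. In a
different query model, Lugosi {\it et al.}~\cite{LTVZ} locate a central node
of a tree by estimating how often each node separates a random pair.

\medskip\noindent
\textsf{\textbf{Our Contributions.}}~~We reprove both upper bounds
of~\cite{AGMO}, without relying on any of the results above.
\begin{itemize}
\item For path queries (Theorem~\ref{thm:path}, the main theorem), we show
that the search for a separator can be dropped altogether. A test against
three random nodes replaces it, and one short lemma (Lemma~\ref{lem:three})
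justifies the test. We are not aware of an earlier use of this rule. The
algorithm needs no subroutine for roots or parents, and it never checks
whether a cut is balanced.
\item For relative-distance queries (Theorem~\ref{thm:leaves}), we keep the
two random pivots of~\cite{EK,AGMO}, but divide the leaves into two sets that
share a pivot. Merging then needs no queries, and the analysis is the same as
for path queries.
\end{itemize}
The divide-and-conquer framework comes from the work cited above. The
remaining ingredients are standard: the centroid of a tree~\cite{Jordan}, the
representation of subtrees by depth-first intervals, the sharing of a cut node
between subproblems, and the analysis of a recursion by its expected shrinkage
(see, e.g., Karp~\cite{Karp}). Sections~\ref{sec:leaves} and~\ref{sec:path}
can be read independently of each other.

\section{Preliminaries}

Let $T$ be a rooted tree. Its \emph{degree} is the largest number of edges at
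a node; all we use about degree $d$ is that each node has at most $d$
children. We count a node among its own ancestors and descendants, and we
write $\lca(u,v)$ for the lowest common ancestor of $u$ and $v$. Inputs of
size one are trivial, so we assume $n\ge2$. A bound holds \emph{with high
probability} if, for each constant $k\ge1$, it holds with probability at least
$1-n^{-k}$, where the hidden constant may depend on $k$.

\begin{definition}
For distinct leaves $u,v,w$ of a binary tree, the \emph{relative-distance
query} $\closer(u,v,w)$ returns the pair among them whose lowest common
ancestor is deepest.
\end{definition}

\begin{definition}
For nodes $u,v$, the \emph{path query} $\pathq(u,v)$ returns $1$ if $u$ is an
ancestor of $v$, and $0$ otherwise.
\end{definition}

Both of our algorithms are recursions of the following kind. The initial call
is at level $0$, and the calls made by a call at level $t$ are at level $t+1$.

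\begin{lemma}\label{lem:recursion}
Consider a recursion, started on an input of size $n\ge2$, in which each call
uses fresh randomness. Suppose that a call of size $m$ makes either no
recursive call, or one of size $m$, or two of sizes $m_1,m_2\ge2$ with
$m_1+m_2=m+1$. Let $m'\le m$ be the size of its largest recursive call, or $0$
if there is none, and suppose that $\E[m']\le(1-\delta)m$ on every input,
where $0<\delta<1$. Then the calls of each level have total size less than
$2n$, and with high probability there are $O(\delta^{-1}\log n)$ levels.
\end{lemma}

\begin{proof}
Since $(m_1-1)+(m_2-1)=m-1$, the sum of $m-1$ over the calls of a level never
exceeds $n-1$. As $m\le2(m-1)$, this gives the first claim.

Let $\Phi_t$ be the sum of $m(m-1)$ over the calls of level $t$. The recursive
calls of a level-$t$ call of size $m$ contribute at most $m'(m-1)$ to
$\Phi_{t+1}$, so $\E[\Phi_{t+1}]\le(1-\delta)\,\E[\Phi_t]$. By Markov's
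inequality, level $t$ is nonempty with probability
$\Pr[\Phi_t\ge1]\le n^2e^{-\delta t}$. This is at most $n^{-k}$ for
$t\ge(k+2)\,\delta^{-1}\ln n$.
\end{proof}

When dividing a list into blocks, we use the fact that
$\lfloor x\rfloor\ge x/2$ for $x\ge1$.

\section{Reconstructing Trees from Relative-Distance Queries}\label{sec:leaves}

In this section, every internal node of $T$ has two children, and we are given
the $n$ leaves. For a set $U$ of leaves, let $T|U$ be the smallest subtree of
$T$ connecting $U$, with its one-child nodes spliced out. A query on $U$ has
the same answer in $T|U$ as in $T$. A \emph{cluster} of $T|U$ is the set of
leaves descending from one of its nodes.

\subsection{Algorithm}

Algorithm~\ref{alg:leaves}, started on the set of all leaves, picks two pivots
$a$ and $c$. It detaches the largest cluster containing $a$ but not $c$, and
leaves $a$ behind to mark the place.

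\begin{algorithm}[ht]
\caption{\textsf{from-leaves}$(U)$, which returns $T|U$}\label{alg:leaves}
\DontPrintSemicolon
\lIf{$|U|\le3$}{\KwRet $T|U$, found with at most one query}
Pick $a,c\in U$ independently and uniformly at random\;
\lIf{$a=c$}{\KwRet \textsf{from-leaves}$(U)$}
Query $\closer(a,c,z)$ for all $z\in U\setminus\{a,c\}$, in one round\;
$U_1\gets\{a\}\cup\{z:\closer(a,c,z)=(a,z)\}$ and
$U_2\gets(U\setminus U_1)\cup\{a\}$\;
\lIf{$U_1=\{a\}$}{\KwRet \textsf{from-leaves}$(U)$}
In parallel, $T_1\gets$ \textsf{from-leaves}$(U_1)$ and
$T_2\gets$ \textsf{from-leaves}$(U_2)$\;
\KwRet $T_2$ with its leaf $a$ replaced by $T_1$\;
\end{algorithm}

\subsection{Analysis}

In $T|U$, let $w$ be the child of $\lca(a,c)$ that is an ancestor of $a$. The
answer to $\closer(a,c,z)$ is $(a,z)$ exactly when $z$ descends from $w$. So
$U_1$ is the cluster of $w$, which is the largest cluster containing $a$ but
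not $c$. The tree $T|U_1$ is the subtree rooted at $w$, and $T|U_2$ is
obtained from $T|U$ by replacing that subtree with the leaf $a$. By induction,
the returned tree is correct.

\begin{theorem}[Afshar {\it et al.}~\cite{AGMO}]\label{thm:leaves}
A proper binary tree can be reconstructed from its $n$ leaves using
$O(n\log n)$ relative-distance queries in $O(\log n)$ rounds, with high
probability.
\end{theorem}

\begin{proof}
Consider a call with $m=|U|\ge4$. If it splits, then $|U_1|\ge2$,
$\{a,c\}\subseteq U_2$, and $|U_1|+|U_2|=m+1$, as
Lemma~\ref{lem:recursion} requires.

Take a lowest node of $T|U$ whose cluster has more than $m/2$ leaves. One of
its two children has a cluster $S$ with $m/4<|S|\le m/2$. Draw the tree with
$S$ leftmost and list the leaves from left to right, so that every cluster is
an interval. Divide the list into consecutive blocks $A,X,C,Y$ with
$A\cup X=S$, each of size at least $\lfloor|S|/2\rfloor\ge m/16$.

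With probability at least $16^{-2}$, we have $a\in A$ and $c\in C$. Then $S$
is a cluster containing $a$ but not $c$, so $U_1\supseteq S$. Hence the call
splits and $U_2$ avoids $X$. Also, $U_1$ is an interval containing $a$ but not
$c$, so it avoids $Y$. Thus $m'\le m-m/16$ on this event, and
Lemma~\ref{lem:recursion} applies with $\delta=16^{-3}$. Each level takes at
most one round and fewer than $2n$ queries.
\end{proof}

\section{Reconstructing Trees from Path Queries}\label{sec:path}

Now let $T$ have degree at most $d$, and suppose that we are given its set $V$
of $n$ nodes, but neither its root nor its edges. Each subproblem is a set
$U\subseteq V$ that induces a connected subtree $T[U]$. Ancestry in $T[U]$
agrees with ancestry in $T$. Within a subproblem, $D(w)$ denotes the set of
descendants of $w$ in $U$, including $w$.

\subsection{Algorithm}

Algorithm~\ref{alg:path}, started on $V$, picks three pivots $a,b,c$. Call a
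node of $U$ a \emph{candidate} if it is an ancestor of $a$ and of $b$, but not
of $c$. The algorithm cuts at an arbitrary candidate and keeps that node on
both sides of the cut. Informally, a node with very few descendants is
unlikely to lie above both $a$ and $b$, and a node with very many is unlikely
to miss $c$.

\begin{algorithm}[ht]
\caption{\textsf{from-paths}$(U)$, which returns the directed edges of
$T[U]$}\label{alg:path}
\DontPrintSemicolon
\lIf{$|U|<9d$}{\KwRet the edges of $T[U]$, found by querying all pairs in one
round}
Pick $a,b,c\in U$ independently and uniformly at random\;
Query $\pathq(z,a)$, $\pathq(z,b)$, $\pathq(z,c)$ for all $z\in U$, in one
round\;
\lIf{\textnormal{$a=b$ or there is no candidate}}{\KwRet
\textsf{from-paths}$(U)$}
Let $w$ be any candidate, and query $\pathq(w,z)$ for all $z\in U$, in one
round\;
$U_1\gets D(w)$ and $U_2\gets(U\setminus D(w))\cup\{w\}$\;
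\KwRet \textsf{from-paths}$(U_1)\,\cup\,$\textsf{from-paths}$(U_2)$, computed
in parallel\;
\end{algorithm}

\subsection{Analysis}

In the base case, the queries reveal the whole ancestor relation on $U$, and
the parent of a node is its lowest proper ancestor. In a split, $T[U_1]$ and
$T[U_2]$ are connected, and each edge of $T[U]$ lies in exactly one of them.
By induction, the returned edges are correct, and they determine the root.

\begin{theorem}[Afshar {\it et al.}~\cite{AGMO}]\label{thm:path}
For every fixed $d$, a rooted tree of degree at most $d$ can be reconstructed
from its $n$ nodes using $O(n\log n)$ path queries in $O(\log n)$ rounds, with
high probability.
\end{theorem}

The proof rests on the following lemma. Put $\varepsilon=1/(18d)$.

\begin{lemma}\label{lem:three}
With probability at least $\varepsilon^3$, a call with $m=|U|\ge9d$ splits $U$
into two sets of size at most $(1-\varepsilon)m$, whichever candidate it
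chooses.
\end{lemma}

\begin{proof}
Let $x$ be a lowest node of $T[U]$ with $|D(x)|>m/2$. The subtrees of its at
most $d$ children have at most $m/2$ nodes each, and at least
$(m-1)/2\ge m/3$ nodes together. So some child $y$ of $x$ satisfies
\[
  3\le \frac{m}{3d}\le |D(y)|\le \frac m2 .
\]
List $U$ in postorder, using a depth-first search that begins by walking
straight down to $y$. Every set $D(w)$ is then an interval of the list ending
at $w$, and $D(y)$ is a prefix. Divide this prefix into three consecutive
blocks, and the rest of the list into two,
\[
  \underbrace{\boxed{\quad A\quad}\ \boxed{\quad X\quad}\
  \boxed{\quad B\quad}}_{D(y)}\
  \boxed{\qquad C\qquad}\ \boxed{\qquad Y\qquad}\ ,
\]
so that each block has at least $\lfloor|D(y)|/3\rfloor\ge\varepsilon m$
nodes. The blocks are used only in the analysis and do not depend on the
pivots.

With probability at least $\varepsilon^3$, we have $a\in A$, $b\in B$, and
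$c\in C$. In this case $a\ne b$ and $y$ is a candidate, so the call splits.
Let $w$ be any candidate. The interval $D(w)$ contains $a$ and $b$, so it
contains $X$. It does not contain $c$, so it avoids $Y$. Its last node $w$
does not precede $b$, so $w\notin X$. Therefore $U_1$ avoids $Y$ and $U_2$
avoids $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
In every split, $U_1$ contains the distinct nodes $a,b$, the set $U_2$
contains the distinct nodes $w,c$, and $|U_1|+|U_2|=|U|+1$. By
Lemma~\ref{lem:three}, we may apply Lemma~\ref{lem:recursion} with
$\delta=\varepsilon^4$. So the number of levels, $t$, is $O(\log n)$ with high
probability.

We run all calls of a level together, in two rounds. A call of size $m$ that
is not a base case asks at most $4m$ queries, which gives at most $8n$ per
level. A base case asks at most $m^2<9dm$ queries. The base cases are
edge-disjoint subtrees with at least one edge each, so their sizes sum to less
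than $2n$ over the whole execution. Hence
\begin{equation}\label{eq:cost}
  R(n)\le 2t \qquad\text{and}\qquad Q(n)\le 8nt+18dn,
\end{equation}
and the theorem follows.
\end{proof}

\subsection{Dependence on the Degree}

Theorem~\ref{thm:path} treats $d$ as a constant, and its proof is complete.
If one keeps track of $d$, the proof in~\cite{AGMO} gives $O(d^2\log n)$
rounds. Algorithm~\ref{alg:path} meets this bound as well, as we see by using
all the children of $x$ in place of one.

\begin{corollary}
With high probability, Algorithm~\ref{alg:path} uses $O(d^2\log n)$ rounds and
$O(d^2n\log n)$ queries, where the hidden constants do not depend on $d$.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{lem:three}, let $y_1,\dots,y_j$ be those children
of $x$ whose subtrees have size $s_i=|D(y_i)|\ge3$. Since $m\ge9d$, we have
$\sum_i s_i\ge(m-1)/2-2d\ge2m/9$. For each $i$, form the list and its blocks
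with $y_i$ in place of $y$, choosing $|A|,|X|,|B|\ge s_i/6$ and
$|C|,|Y|\ge m/8\ge s_i/6$. The event that $a\in A$, $b\in B$, and $c\in C$ has
probability at least $\frac18\bigl(\frac{s_i}{6m}\bigr)^2$, and, as before, it
implies $m-m'\ge s_i/6$. These $j\le d$ events are disjoint, since the $i$th
requires $a\in D(y_i)$. By convexity,
\[
  \frac{\E[m-m']}{m}\ \ge\ \frac18\sum_{i=1}^{j}\Bigl(\frac{s_i}{6m}\Bigr)^3
  \ \ge\ \frac1{8d^2}\Bigl(\sum_{i=1}^{j}\frac{s_i}{6m}\Bigr)^3
  \ \ge\ \frac{1}{8\cdot27^3\,d^2}.
\]
Lemma~\ref{lem:recursion} now gives $t\in O(d^2\log n)$ with high probability,
and we conclude by~\eqref{eq:cost}.
\end{proof}

We have not tried to optimize the constants. When $d$ grows and rounds are not
a concern, the sequential algorithm of~\cite{RY23} has the better query bound.

\end{document}
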